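\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\operatorname{St}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Free Burnside Subgroups of Groups with Quadratic Dehn Function: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Wagner proved that if $n\geq2^{48}$ is odd or divisible by $2^9$, then every free Burnside group $B(m,n)$ embeds in a finitely presented group with quadratic Dehn function. We give a short proof that uses no $S$-machines. The ambient group is an amalgam of a graph product of small cancellation groups with eight copies of a right-angled Artin group, one of which is multiplied by $B(m,n)$. As in Wagner's work, the embedding is bi-Lipschitz and has the Congruence Extension Property.

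\section{Introduction}

Let $\PP$ be a finite presentation of a group $G$. The \textit{area} of a word that is trivial in $G$ is the least number of conjugates of relators and their inverses whose product is freely equal to it. The \textit{Dehn function} $\delta_G(\ell)$ is the largest area of a trivial word of length at most $\ell$. Write $f\preccurlyeq g$ if $f(\ell)\leq cg(c\ell)+c\ell+c$ for some $c>0$ and all $\ell$. Up to the resulting equivalence, $\delta_G$ does not depend on $\PP$.

Hyperbolic groups have linear Dehn function, and every other finitely presented group satisfies $\ell^2\preccurlyeq\delta_G$ [7], [16], [2]. Torsion subgroups of hyperbolic groups are finite [4]. So a quadratic Dehn function is the smallest one that an infinite torsion subgroup could allow.

The \textit{free Burnside group} $B(m,n)$ is the quotient of the free group of rank $m$ by all $n$-th powers. For $m>1$, Novikov and Adian [14] showed that it is infinite when $n$ is large and odd, and Ol'shanskii gave a geometric proof (see [15]). Ivanov [11] proved that it is infinite for every $n$ in the set
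$$\N^*=\{n\geq2^{48}: n\text{ is odd or divisible by }2^9\}.$$
For large odd $n$, Ol'shanskii and Sapir [17] embedded $B(m,n)$ in a finitely presented group with polynomial Dehn function. Wagner [21] then obtained the optimal bound.

\begin{theorem}[Wagner]\label{main}
Let $m>1$ and $n\in\N^*$. Then $B(m,n)$ is isomorphic to a subgroup of a finitely presented group $G_{m,n}$ whose Dehn function is quadratic. In particular, a group with quadratic Dehn function can have a finitely generated infinite torsion subgroup.
\end{theorem}

The free Burnside group $B(\infty,n)$ of countable rank embeds in $B(2,n)$ for $n\in\N^*$ [19], [12]. This gives:

\begin{corollary}
For $n\in\N^*$, the group $G_{2,n}$ contains $B(\infty,n)$, and hence every $B(m,n)$.
\end{corollary}

Two further properties established in [21] also hold for the group constructed here.

\begin{theorem}\label{distortion}
The inclusion $B(m,n)\to G_{m,n}$ is bi-Lipschitz for the word metrics.
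\end{theorem}

A subgroup $B\leq G$ has the \textit{Congruence Extension Property} (CEP) if every epimorphism $B\to B_1$ extends to an epimorphism from $G$ onto a group containing $B_1$.

\begin{theorem}\label{CEP}
The subgroup $B(m,n)\leq G_{m,n}$ has the CEP.
\end{theorem}

The proof in [21] builds a sequence of $S$-machines, studies their computations, and then runs two long inductions on minimal counterexample diagrams. The later treatment [22] generalizes that method, and recovers Theorem \ref{main} using the machines of [21]. The present proof needs no machines and no analysis of minimal diagrams over the ambient group. It rests on three facts.

\begin{enumerate}[label=(\alph*)]
\item A certain small cancellation group $K$ maps onto $B(m,n)$, with its relators going to the words $u^n$. It embeds without distortion in a right-angled Artin group $P$ (Lemma \ref{undistorted}).
\item In a graph product $C$ of copies of $K$, two distinct cosets of diagonal subgroups can be joined by short elements at both ends of a long element only if that element is essentially periodic (Lemma \ref{periodic}).
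\item The graph defining $C$ can be chosen so that the relations of seven diagonal subgroups imply all relations of $C$, including those of an eighth diagonal (Lemma \ref{vertex}).
\end{enumerate}

We amalgamate $C$ with a copy of $P$ along each of the seven diagonals, and with $P\times B(m,n)$ along the eighth. By (c), the result is finitely presented. By (a), it has normal forms of linear length. A triangle of normal forms splits into loops lying in vertex groups, and by (b) all but boundedly many of these loops are thin. This gives the quadratic bound.

Several ingredients have earlier sources. Imposing relations through the graph of a homomorphism is Higman's rope trick [10], which also underlies [17]. If the alphabet has one letter, then $K$ is the Bestvina--Brady group of a cycle [1] with its Dicks--Leary presentation [3]. Its usual embedding in a right-angled Artin group is distorted [20], which is why Section 4.3 adds generators. The reduction to triangles is Gromov's [8]. The notion of mass and the method of Lemma \ref{mass} are from [21] (compare Theorem 1.10 of [6]), and we reprove that lemma from Ivanov's results. Periodic words play the role here that they play in the `impeding trapezia' of [21]. No result of [21] or [22] is assumed.

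Sections 2 and 3 collect what we need about Burnside groups and graph products. Sections 4 and 5 construct the groups, Section 6 fills triangles, and Sections 7--9 prove the theorems.

\section{Maps and diagrams}

\subsection{Conventions}

Fix $m>1$, $n\in\N^*$, and an alphabet $\A$ with $m$ letters. Set $F=F(\A)$ and $B=B(m,n)=F/F^n$. The length of a word or path is $\|\cdot\|$, and the word norm of a group element is $|\cdot|$. Direct products and graph products are generated by the union of the generating sets of their factors. Constants in $O(\cdot)$ depend only on $m$ and $n$.

We use disk and annular van Kampen diagrams as in [13] and [15]. As in [15], $0$-refinement lets us treat subdiagrams as disks. The word `cell' always means a cell labelled by a relator.

\subsection{The graded presentation of $B$}

Order the words over $\A^{\pm1}$ so that shorter words come first. Let $A_i$ be the first word of infinite order in $\langle\A\mid A_1^n,\dots,A_{i-1}^n\rangle$. We quote the following from [11], where \textit{reduced} has the meaning defined there. The constant $10^{-4}$ is weaker than Ivanov's.

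\begin{lemma}[Ivanov]\label{Ivanov}\
\begin{enumerate}[label=(\arabic*)]
\item \textit{(Theorems A and B.)} The group $B$ is infinite, every $A_i$ exists, and $B=\langle\A\mid A_1^n,A_2^n,\dots\rangle$. Every word trivial in $B$ bounds a reduced disk diagram over this presentation. Disk subdiagrams of reduced diagrams are reduced.
\item \textit{(Lemmas 3.1, 5.7 and 9.2.)} Let $\Delta$ be a reduced disk diagram with at least one cell, whose contour is divided into eight sections. Then there are a cell $\Pi$ and disjoint disk subdiagrams $\Gamma_1,\dots,\Gamma_r$ not containing $\Pi$, with contours $s_it_is_i'q_i$, such that $t_i$ runs along $\partial\Pi$, $q_i$ runs along one section, and
$$\|s_i\|,\|s_i'\|<10^{-4}\|\partial\Pi\|,\qquad \textstyle\sum_i\|t_i\|>0.99\|\partial\Pi\|.$$
\item \textit{(Lemmas 6.1 and 9.2.)} Let a disk subdiagram of a reduced diagram have contour $ty$, where $t$ runs along the contour of a cell outside the subdiagram. Then $0.95\|t\|\leq\|y\|$.
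\end{enumerate}
\end{lemma}

The $\Gamma_i$ are called \textit{contiguity subdiagrams}, and $s_i,s_i'$ are their \textit{side arcs}.

\subsection{Mass of a diagram}

A cell labelled by $A_i^{\pm n}$ has \textit{mass} $\|A_i\|^2$. The mass of a diagram is the sum of the masses of its cells.

\begin{lemma}\label{mass}
A reduced disk diagram $\Delta$ of perimeter $\ell$ has mass at most $\ell^2$.
\end{lemma}

\begin{proof}
We induct on $\ell$, and may assume that $\Delta$ has a cell. Divide $\partial\Delta$ into eight sections whose lengths differ by at most $1$. Apply Lemma \ref{Ivanov}(2) and set $p=\|\partial\Pi\|$.

Between cyclically consecutive contiguity subdiagrams lies a subdiagram that we call a \textit{gap}. It is bounded by a subpath $y$ of $\partial\Delta$ and a path $z$ made of two side arcs and an arc of $\partial\Pi$ outside all the $t_i$. So $\|z\|\leq0.011p$. Let $x$ be the complement of $y$ in $\partial\Delta$. Applying Lemma \ref{Ivanov}(3) to $\Delta$ with this gap and $\Pi$ removed gives
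$$\|x\|\geq(0.95\cdot0.99-2\cdot10^{-4})p\geq0.94p.$$
Hence $\|z\|\leq0.012\|x\|$ and $p\leq1.1\ell$. Since $p\geq n$, each section has length between $0.12\ell$ and $0.13\ell$.

\textbf{1.} Suppose some gap has $\|y\|\geq\ell/10$. Cutting along $z$ gives two diagrams, of perimeters $\|x\|+\|z\|$ and $\|y\|+\|z\|$. Both are less than $\ell$. As $\ell+\|z\|\leq11\|y\|$, the mass of $\Delta$ is at most
$$\|x\|^2+\|y\|^2+2\|z\|(\ell+\|z\|)\leq\|x\|^2+\|y\|^2+2\|x\|\|y\|=\ell^2.$$

\textbf{2.} Otherwise, every section carries a contiguity subdiagram. For each section, unite the contiguity subdiagrams attached to it with the gaps between them. By Lemma \ref{Ivanov}(3), each of these eight subdiagrams has perimeter at most
$$(1+1/0.95)(0.13\ell+2\cdot10^{-4}p)\leq0.27\ell.$$
What remains is $\Pi$ and eight gaps, each of perimeter at most $0.12\ell$. So the mass is at most $8(0.27^2+0.12^2)\ell^2+(p/n)^2<\ell^2$.
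\end{proof}

\section{Graph products}

\subsection{Projections}

Let a group $H_v$ with finite generating set $\X_v$ be given for each vertex $v$ of a finite simple graph. The \textit{graph product} $H$ is the quotient of the free product of the $H_v$ in which $H_v$ and $H_{v'}$ commute for adjacent $v,v'$.

For a set $U$ of vertices, killing the other vertex groups retracts $H$ onto $H_U=\langle H_v:v\in U\rangle$. It follows that $H_U\cap H_{U'}=H_{U\cap U'}$, and that a geodesic word for an element of $H_U$ uses only generators of $H_U$. Let $\St(v)$ be the subgroup generated by $H_v$ and the groups at the neighbors of $v$.

Let $Y$ be a left coset of $\St(v)$ and $p$ a path in the Cayley graph of $H$. Define $\pr_Y(p)\in H_v$ as the product, in order, of the labels of those edges of $p$ that lie in $Y$ and are labelled by letters of $\X_v^{\pm1}$.

\begin{lemma}\label{projection}
The element $\pr_Y(p)$ depends only on $Y$ and the endpoints of $p$. For fixed $v$, the sum $\sum_Y|\pr_Y(p)|$ is at most the distance between these endpoints.
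\end{lemma}

\begin{proof}
Inserting a backtrack into $p$ changes nothing, and neither does inserting a relator with no letter of $\X_v^{\pm1}$. Any other defining relator labels a loop within one coset of $\St(v)$, and its letters from $\X_v^{\pm1}$ multiply to $1$. This proves the first claim. For the second, take $p$ geodesic.
\end{proof}

\subsection{Areas}

The next argument is standard (compare [9]).

\begin{lemma}\label{shuffle}
Let $\PP$ be a presentation that includes the generators $\X_v$ and the commutators $[x,x']$ for $x\in\X_v$, $x'\in\X_{v'}$ with $v,v'$ adjacent. Suppose that, for each $v$, every word $w$ over $\X_v^{\pm1}$ trivial in $H_v$ has $\PP$-area at most $c\|w\|^2$. Then every word $w$ trivial in $H$ has $\PP$-area at most $(c+1)\|w\|^2$.
\end{lemma}

\begin{proof}
A \textit{$v$-syllable} is a word over $\X_v^{\pm1}$ that is nontrivial in $H_v$. A product of syllables is \textit{reduced} if any two $v$-syllables are separated by a syllable at a vertex that is neither $v$ nor adjacent to $v$. A nonempty reduced product is nontrivial in $H$ [5].

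Read $w$ from left to right, keeping the part already read as a reduced product. Suppose the next letter lies in $\X_v^{\pm1}$. If it can be commuted to the left to join a $v$-syllable, do so, and delete the resulting subword if it is trivial in $H_v$. Otherwise it becomes a new last syllable. The product stays reduced, because a deleted syllable commutes with all later ones. At the end the product is empty. We have used at most $\|w\|^2$ commutations, and the deleted subwords have total length $\|w\|$.
\end{proof}

\subsection{Powers in right-angled Artin groups}

A \textit{right-angled Artin group} is a graph product of infinite cyclic groups. Graph products of finitely generated free groups are of this form, as are finite direct products of them.

\begin{lemma}\label{powers}
Let $P$ be a right-angled Artin group and $w,w',g\in P$.
\begin{enumerate}[label=(\arabic*)]
\item There is $t\geq0$ such that $jt\leq|w^j|\leq jt+|w|$ for all $j\geq0$.
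\item Let $q,q'\geq0$ be integers, and suppose $|w|$, $|w'|$, $|g|$ and $\dist(w^q,gw'^{q'})$ are at most $D$. Then $\dist(w^{\lfloor\theta q\rfloor},gw'^{\lfloor\theta q'\rfloor})\leq4D$ for all $\theta\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each generator $s$, the group $P$ is an HNN extension in which the stable letter $s$ centralizes the subgroup generated by its neighbors. Let $o_s$ be the base vertex of the Bass--Serre tree, and set $|h|_s=\dist(o_s,ho_s)$. A geodesic word is reduced in the sense of Britton's lemma, so $|h|=\sum_s|h|_s$.

Let $t_s$ be the translation length of $w$ in this tree. Let $o$ be the point of its axis or fixed set closest to $o_s$, and put $r_s=\dist(o,o_s)$. Then $|w|_s=t_s+2r_s$ and $jt_s\leq|w^j|_s\leq jt_s+2r_s$. Summing over $s$ gives (1).

Define $o',t_s',r_s'$ in the same way for $w'$. Parametrize the segments $[o,w^qo]$ and $g[o',w'^{q'}o']$ by $[0,1]$ at constant speed. Their points at time $\theta$ are within $t_s+r_s$ of $w^{\lfloor\theta q\rfloor}o_s$ and within $t_s'+r_s'$ of $gw'^{\lfloor\theta q'\rfloor}o_s$, respectively. At times $0$ and $1$ the segments are at distance at most $r_s+r_s'+|g|_s+|w^{-q}gw'^{q'}|_s$. By convexity of the tree metric, this holds at all times. Summing over $s$ gives (2).
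\end{proof}

\section{Auxiliary groups}

\subsection{The group $K$}

Set $N=2n$, and for $i\in\Z/N\Z$ set $\eps_i=(-1)^i$. Take a copy $e_i(F)$ of $F$ for each $i$, and let $\X=\{e_i(a):i\in\Z/N\Z,\ a\in\A\}$. For a reduced word $u\in F$, put
$$\tau_i(u)=e_i(u^{\eps_i}),\qquad W(u)=\tau_0(u)\tau_1(u)\cdots\tau_{N-1}(u).$$
Define
$$K=\langle\X\mid W(u),\ u\in F\setminus\{1\}\rangle.$$
Send $e_i(a)$ to $a$ for even $i$ and to $1$ for odd $i$. This takes $W(u)$ to $u^n$, so it defines a homomorphism $\pi:K\to B$.

Suppose a subword of the cyclic word $W(u)^{\pm1}$ contains a whole factor $\tau_i(u)^{\pm1}$ together with a letter on each side. Then the subword determines $u$, the sign, and its own position. So a piece meets at most two factors, and its length is at most $\frac2N\leq\frac1{24}$ of the length of any relator containing it.

\subsection{Conjugacy in $K$}

\begin{lemma}\label{conjugacy}
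Let $\gamma,k\in K$ with $\gamma\neq1$, and let $d=|\gamma|+|k^{-1}\gamma k|$. Then $k=\gamma^jk_0$ for some $j\in\Z$ and $k_0\in K$ with $|k_0|\leq2d$.
\end{lemma}

\begin{proof}
Take a disk diagram for the conjugacy relation between geodesic words for $\gamma$ and $k^{-1}\gamma k$, and glue its two sides labelled by a word for $k$. This gives an annular diagram $\Delta$ of total boundary length $d$, with base points $o,o'$ on its two contours. Every path from $o$ to $o'$ represents an element of $\langle\gamma\rangle k$.

After $0$-refinement, the removal of a cancellable pair of cells takes place in a disk that some path from $o$ to $o'$ avoids. So it preserves this property. As $\gamma\neq1$, we may therefore take $\Delta$ to be a reduced annular diagram without $0$-cells (see [15, \S11] and [13, V.5]). It now suffices to show that $\Delta$ has at most $2d$ edges.

Call an edge \textit{inner} if it has a cell on both sides. Divide the inner edges into maximal arcs whose interior vertices have degree $2$. The label of each arc is a piece. Draw the dual graph on the sphere, with a vertex in each cell and an edge across each arc. Call a face \textit{outer} if it contains one of the two holes of $\Delta$. Every other face surrounds an interior vertex of $\Delta$ of degree at least $3$, and so has at least three sides.

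Let the graph have $V>0$ vertices, $E$ edges and $f$ faces. Then $V-E+f\geq2$ and $3(f-2)\leq2E$, so $E\leq3V$. Hence some vertex has degree at most $6$. The corresponding arcs cover at most a quarter of the contour of its cell, so this vertex lies on an outer face. Delete the vertex and its edges. The faces around it merge into an outer face, and the other faces are unchanged. Thus we can repeat the argument until no vertex remains.

If $I$ is the number of inner edges and $\Sigma$ is the sum of the perimeters of the cells, this shows that $I\leq\Sigma/4$. Also $\Sigma\leq2I+d$. So $I\leq d/2$, and $\Delta$ has at most $I+d\leq2d$ edges.
\end{proof}

\subsection{The group $P$}

Let $Q$ be the graph product of copies $c_i(F)$ of $F$, $i\in\Z/N\Z$, in which $c_i(F)$ commutes with $c_{i+1}(F)$. For $j\in\Z/N\Z$, let $P_j$ be the graph product obtained from $Q$ by adding a copy $x(F)$ of $F$ that commutes with $c_{j\pm1}(F)$ and $c_{j\pm2}(F)$. Then $P=\prod_jP_j$ is a right-angled Artin group.

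For fixed $j$, define
$$\varphi_j(e_i(u))=\begin{cases}c_i(u)c_{i+1}(u)x(u)&\text{if }i\in\{j-2,j+1\},\\ c_i(u)c_{i+1}(u)&\text{otherwise.}\end{cases}$$
The factors on the right lie in commuting copies of $F$, so this is a homomorphism on each $e_i(F)$. For $\eta\in F$ put
$$h_i(\eta)=\begin{cases}c_i(\eta^{\eps_i})\,x(\eta^{-\eps_j})&\text{if }i\in\{j-1,j,j+1\},\\ c_i(\eta^{\eps_i})&\text{otherwise.}\end{cases}$$
Substitution gives, for every $i$,
\begin{equation}\label{telescope}
\varphi_j(\tau_i(\eta))=h_i(\eta)h_{i+1}(\eta)^{-1}.
\end{equation}
So the image of $W(\eta)$ telescopes to $1$, and $\varphi_j$ is a homomorphism $K\to P_j$. Let $\varphi=(\varphi_j)_j:K\to P$. Killing $x(F)$ turns every $\varphi_j$ into the same homomorphism $\bar\varphi:K\to Q$.

\begin{lemma}\label{undistorted}
For all $k\in K$, $|k|\leq(2N+1)|\varphi(k)|$. In particular, $\varphi$ is injective.
\end{lemma}

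\begin{proof}
\textbf{1.} We first define an action of $Q$ that recovers $k$ from $\bar\varphi(k)$. Let $\Omega$ be the set of tuples $(\eta;k_0,\dots,k_{N-1})\in F\times K^N$ such that $k_{i+1}=k_i\tau_i(\eta)$ for all $i\in\Z/N\Z$. Call $\eta$ the \textit{height}. Since $W(\eta)=1$, a point of $\Omega$ is given by its height and any one coordinate $k_i$, both chosen freely.

Let $c_i(u)$ act on the right by keeping $k_i$ and replacing $\eta$ with the element $\eta'$ such that $\eta'^{\eps_i}=\eta^{\eps_i}u$. It then multiplies $k_{i+1}$ on the right by $e_i(u)$, and $k_{i-1}$ on the right by $e_{i-1}(u)$.

The elements $c_i(u)$ and $c_{i+1}(u')$ multiply the height on opposite sides. Applied in either order, they multiply $k_i$ by $e_i(u')$. So their actions commute, and $Q$ acts on $\Omega$. Write $[k]=(1;k,\dots,k)$. Then $[k]\cdot c_i(u)c_{i+1}(u)=[ke_i(u)]$, and hence $[1]\cdot\bar\varphi(k)=[k]$.

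\textbf{2.} Let $w=c_{i_1}(a_1)\cdots c_{i_r}(a_r)$, with $a_t\in\A^{\pm1}$, be a geodesic word for $\bar\varphi(k)$. So $r\leq|\varphi(k)|$. Apply its letters in turn to $[1]$, and let $\eta_t$ be the height after $t$ letters. Then $\eta_0=\eta_r=1$.

Starting from the left, cut $w$ into \textit{blocks}, each as long as possible subject to its indices being pairwise at distance at most $2$ in $\Z/N\Z$. Let $E$ be the set of positions $t<r$ at which a block ends.

The indices in a block lie in some set $\{i-1,i,i+1\}$. So each letter of the block multiplies the coordinate $k_i$ by at most one generator or inverse generator. At position $t\in E$, passing to the coordinate used for the next block costs at most $N|\eta_t|$ letters. Therefore
\begin{equation}\label{push}
|k|\leq r+N\sum_{t\in E}|\eta_t|.
\end{equation}

\textbf{3.} It remains to bound these heights. The $t$-th letter of $w$ keeps the coordinate $k_{i_t}$. So $k$ is the product, over $t=1,\dots,r-1$, of the elements $\tau_{i_t}(\eta_t)\tau_{i_t+1}(\eta_t)\cdots\tau_{i_{t+1}-1}(\eta_t)$. By \eqref{telescope},
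$$\varphi_j(k)=\prod_{t=1}^rh_{i_t}(\eta_{t-1})^{-1}h_{i_t}(\eta_t).$$
The $t$-th factor equals
$$\begin{cases}x(\eta_{t-1}^{\eps_j})\,c_j(a_t)\,x(\eta_t^{-\eps_j})&\text{if }i_t=j,\\ c_{i_t}(a_t)\,x(a_t)&\text{if }i_t=j\pm1,\\ c_{i_t}(a_t)&\text{otherwise.}\end{cases}$$
These words define a path $p_j$ from $1$ to $\varphi_j(k)$ in $P_j$. Deleting its $x$-letters leaves $w$.

Let $t\in E$ be the end of a block $V$, and take $j=i_{t+1}$. By maximality, $V$ contains a letter whose index is at distance at least $3$ from $j$. Let $t_0$ be the position of the last such letter. The index $j$ does not occur in $V$, so the letters in positions $t_0+1,\dots,t$ have indices $j\pm1$ or $j\pm2$. Thus the part of $p_j$ strictly between the $t_0$-th and $(t+1)$-st $c$-letters lies in one coset $Y_t$ of $\St(x)\leq P_j$.

The path $p_j$ does not visit $Y_t$ at any other time. Indeed, $w$ is geodesic, so a subword containing either of these two $c$-letters does not represent an element of $\langle c_{j\pm1}(F),c_{j\pm2}(F)\rangle$. Hence $\pr_{Y_t}(p_j)$ is the product of at most $\|V\|$ letters with $x(\eta_t^{\eps_j})$, and
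$$|\eta_t|\leq\|V\|+|\pr_{Y_t}(p_j)|.$$
Different $t$ with the same $j$ give different cosets. By Lemma \ref{projection},
$$\sum_{t\in E}|\eta_t|\leq r+\sum_j|\varphi_j(k)|\leq2|\varphi(k)|.$$
With \eqref{push}, this proves the lemma.
\end{proof}

\subsection{The group $C$}

Consider the graph on $\{1,\dots,7\}$ with edges $12$, $13$, $23$, $14$, $45$, $25$, $46$, $36$, $17$, $57$. Its only triangle is $\{1,2,3\}$, so its maximal cliques are
$$\{1,2,3\},\quad\{1,4\},\quad\{4,5\},\quad\{2,5\},\quad\{4,6\},\quad\{3,6\},\quad\{1,7\},\quad\omega=\{5,7\}.$$
From now on, $\sigma$ and $\sigma'$ denote maximal cliques.

Let $C$ be the graph product of copies $K_1,\dots,K_7$ of $K$ over this graph. Write $k_v$ for the copy of $k\in K$ in $K_v$, and $k_\sigma=\prod_{v\in\sigma}k_v$. The \textit{diagonal} $K_\sigma=\{k_\sigma:k\in K\}$ is a copy of $K$ in the direct product $C_\sigma=\prod_{v\in\sigma}K_v$. Note that $|k|\leq|k_\sigma|\leq3|k|$.

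\begin{lemma}\label{periodic}
Let $k,k'\in K$ and $g,g'\in C$ satisfy $k_\sigma g'=gk'_{\sigma'}$, where $\sigma\neq\sigma'$ or $g\notin K_\sigma$. Let $d\geq1$ and $|g|+|g'|\leq d$. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $|k|,|k'|\leq4d$;
\item $\sigma=\sigma'$, the elements $g,g'$ lie in $C_\sigma$, and $k=w^qb$ for some $w,b\in K$ and $q\geq0$ with
$$|w|,|b|=O(d),\qquad qd=O(|k|+d).$$
The element $k'$ has an expression of the same kind.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis is symmetric in $k$ and $k'$. If either has norm at most $d$, then (i) holds. So assume both have norm greater than $d$.

Fix $v\in\sigma$. Apply Lemma \ref{projection} with $Y=\St(v)$ to the quadrilateral at $1$ with sides $k_\sigma$, $g'$, $(k'_{\sigma'})^{-1}$, $g^{-1}$. The first side contributes $k_v$. The second and fourth contribute at most $d$ letters in total. So the third side must contribute, which forces $v\in\sigma'$ and $g\in\St(v)$. This holds for every $v\in\sigma$. As $\sigma$ is a maximal clique, $\sigma=\sigma'$ and $g\in\bigcap_{v\in\sigma}\St(v)=C_\sigma$. Then also $g'\in C_\sigma$.

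Since $g\notin K_\sigma$, it has two different coordinates $\alpha,\beta\in K$. Let $\alpha',\beta'$ be the corresponding coordinates of $g'$. From $k\alpha'=\alpha k'$ and $k\beta'=\beta k'$, we see that $\gamma=\alpha\beta^{-1}\neq1$ satisfies $k^{-1}\gamma k=\alpha'\beta'^{-1}$. Lemma \ref{conjugacy} gives $k=\gamma^jk_0$ with $|\gamma|\leq d$ and $|k_0|\leq2d$. Inverting $\gamma$ if necessary, assume $j\geq0$.

Let $t$ be given by Lemma \ref{powers}(1) for $\varphi(\gamma)$, so that $t\leq|\varphi(\gamma)|=O(d)$. If $t=0$, then $|k|=O(d)$ by Lemma \ref{undistorted}, and we take $w=1$, $q=0$. Otherwise set $s=\lceil d/t\rceil$, write $j=qs+j_0$ with $0\leq j_0<s$, and put $w=\gamma^s$ and $b=\gamma^{j_0}k_0$. Since $st=O(d)$, Lemmas \ref{powers}(1) and \ref{undistorted} give $|w|,|b|=O(d)$. Finally, $qd\leq jt\leq|\varphi(\gamma^j)|=O(|k|+d)$. The same argument applies to $k'$.
\end{proof}

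\section{The group $G$}

\subsection{Definition of the group}

For $\sigma\neq\omega$, let $L_\sigma$ be a copy of $P$ and let $\psi_\sigma=\varphi:K\to L_\sigma$. Let $L_\omega=P\times B$ and $\psi_\omega=(\varphi,\pi):K\to L_\omega$. All eight maps are injective. Define $G=G_{m,n}$ by amalgamating each $L_\sigma$ with $C$ through the identifications
$$k_\sigma=\psi_\sigma(k)\qquad(k\in K).$$
Thus $G$ is the fundamental group of a star of groups with center $C$ and leaves $L_\sigma$. These \textit{vertex groups} embed in $G$ [18], and so does $B$. We generate $G$ by the union of their generating sets.

\begin{lemma}\label{edge}
For all $\sigma$ and $k\in K$, $|k|=O(|k_\sigma|_G)$.
\end{lemma}

\begin{proof}
Map $K_v$ by $\varphi$ into the $v$-th factor of $P^7$. Map the copy of $P$ in $L_\sigma$ diagonally into the factors indexed by $\sigma$, and map $B$ to $1$. These maps respect all relations, so they define a homomorphism $G\to P^7$. The image of $k_\sigma$ has $\varphi(k)$ as a coordinate. Now apply Lemma \ref{undistorted}.
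\end{proof}

\subsection{The finite presentation}

For $x\in\X$, fix words for $x_\sigma$ and $\psi_\sigma(x)$. For a word $R$ over $\X^{\pm1}$, the words $R_v$, $R_\sigma$ and $\psi_\sigma(R)$ are obtained by substituting letter by letter. Let $\PP$ be the finite presentation on the generators of $G$ with the following relations:
\begin{enumerate}[label=(R\arabic*)]
\item the generators of $K_v$ commute with those of $K_{v'}$ for adjacent $v,v'$;
\item the commutation relations of the eight copies of $P$, and those making $\A$ commute with the generators of the copy in $L_\omega$;
\item $x_\sigma=\psi_\sigma(x)$ for all $x\in\X$ and all $\sigma$.
\end{enumerate}
From now on, areas are taken over $\PP$.

\begin{lemma}\label{vertex}
Let $w$ be a word in the generators of a vertex group that is trivial in that group. Then $w$ has area $O(\|w\|^2)$. Consequently, $\PP$ is a presentation of $G$.
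\end{lemma}

\begin{proof}
For each copy of $P$, this is Lemma \ref{shuffle}.

Let $R$ be a word trivial in $K$, and let $\sigma\neq\omega$. Relations (R1) and (R3) convert $\prod_{v\in\sigma}R_v$ into $\psi_\sigma(R)$, which is trivial in a copy of $P$. So each of the equalities
$$R_1R_2R_3=R_1R_4=R_4R_5=R_2R_5=R_4R_6=R_3R_6=R_1R_7=1$$
has area $O(\|R\|^2)$. The last six give $R_1=R_5=R_6=R_4^{-1}$ and $R_2=R_3=R_7=R_4$. The first then gives $R_4=1$. Hence every $R_v$ has area $O(\|R\|^2)$, and Lemma \ref{shuffle} proves the statement for $C$.

Now take $R=W(u)$. We have just shown that $R_\omega$ has area $O(\|u\|^2)$. Relations (R3) and (R2) convert it into $\varphi(R)u^n$ at cost $O(\|u\|^2)$, and $\varphi(R)$ is trivial in $P$. So $u^n$ has area $O(\|u\|^2)$. Fill each cell of a reduced diagram over $B$ in this way. By Lemma \ref{mass}, every word $w$ trivial in $B$ has area $O(\|w\|^2)$. Lemma \ref{shuffle} then proves the statement for $L_\omega$.

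The relations of $\PP$ hold in $G$, and we have shown that they imply all defining relations of $G$.
\end{proof}

\subsection{Tracks}

Let $T$ be the Bass--Serre tree of $G$. Its vertices are the left cosets of $C$ and of the $L_\sigma$. Its edges are the cosets $gK_\sigma$, with $gK_\sigma$ joining $gC$ to $gL_\sigma$.

A \textit{track} from $g$ to $h$ consists of a walk $gC=z_0,z_1,\dots,z_r=hC$ in $T$ and a path $p_0p_1\cdots p_r$ from $g$ to $h$ in the Cayley graph of $G$, such that:
\begin{itemize}
\item $p_i$ is a possibly empty path in the coset $z_i$, labelled by generators of the corresponding vertex group;
\item the point where $p_{i-1}$ meets $p_i$ lies in the coset that is the edge from $z_{i-1}$ to $z_i$.
\end{itemize}
The \textit{size} of the track is $r+\sum\|p_i\|$. It is \textit{taut} if its walk is a geodesic of $T$. Translates and reverses of taut tracks are taut.

\begin{lemma}\label{tracks}
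Any $g,h\in G$ are joined by a taut track of size $O(\dist(g,h))$.
\end{lemma}

\begin{proof}
A geodesic path of length $\ell$ gives a track of size at most $3\ell$: enter a coset of $L_\sigma$ just before each letter of $L_\sigma$, and leave it just afterwards. The walk of this track is the geodesic of $T$ with disjoint excursions inserted. Each excursion leaves a vertex $z$ of the geodesic through some edge and returns through the same edge. So the corresponding subpath represents an element of some $K_\sigma$. By Lemma \ref{edge}, it can be replaced by a path in $z$ that is longer by at most a constant factor. Replace all the excursions at once.
\end{proof}

\section{Upper bound on the area of triangles}

\begin{lemma}\label{triangle}
If three taut tracks of size at most $\ell$ form a closed path, then its label has area $O(\ell^2)$.
\end{lemma}

\begin{proof}
\textbf{1.} The three walks cover a possibly degenerate tripod $T_0\subseteq T$ with $O(\ell)$ edges. Each edge $e$ of $T_0$, a coset of some $K_\sigma$, is crossed by exactly two of the tracks. They cross it at points $y$ and $yk_\sigma$, where $|k|=O(\ell)$ by Lemma \ref{edge}. Along each leg of the tripod, we always take $y$ on the same track.

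In Step 2 we choose a word $R$ of length $O(\ell)$ for $k$, called the \textit{rung} of $e$. Join $y$ to $yk_\sigma$ by the two paths labelled $R_\sigma$ and $\psi_\sigma(R)$. By (R3), the strip between them has area at most $\|R\|$. So all these strips together have area $O(\ell^2)$.

The strips cut the triangle into loops, one for each vertex $z$ of $T_0$. The loop at $z$ has length $O(\ell)$ and is labelled by a trivial word of a vertex group. Call $z$ \textit{ordinary} if it is an interior vertex of a leg. Then its loop consists of two rungs and two \textit{sides} lying on the tracks. Let $d_z$ be $1$ plus the total length of these sides. Then
\begin{equation}\label{sum}
\sum_zd_z=O(\ell).
\end{equation}

\textbf{2.} Each edge of $T_0$ has exactly one endpoint $z$ that is a coset of $C$. If $z$ is not ordinary, let the rung be a geodesic word.

If $z$ is ordinary, its loop gives an equation $k_\sigma g'=gk'_{\sigma'}$ in $C$ with $|g|+|g'|\leq d_z$. The two edges at $z$ are distinct, so $\sigma\neq\sigma'$ or $g\notin K_\sigma$. Apply Lemma \ref{periodic} with $d=d_z$, taking $w=1$ and $q=0$ in case (i). Both rungs at $z$ can then be chosen as words of the form
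\begin{equation}\label{rung}
w^qb,\qquad\|w\|,\|b\|=O(d_z),\qquad q\|w\|=O(\ell).
\end{equation}

\textbf{3.} Let $z$ be an ordinary vertex whose two neighbors $z',z''$ in $T_0$ are ordinary. Set $D=d_z+d_{z'}+d_{z''}$, so that $D=O(\ell)$. We claim that the loop at $z$ has area $O(\ell D)$.

If $z$ is a coset of $C$ and case (i) of Lemma \ref{periodic} was used, then the loop has length $O(D)$, and the claim follows from Lemma \ref{vertex}. In all other cases the loop gives an equation
$$w^qb\,g'=g\,w'^{q'}b'$$
in $C_\sigma$ or in $L_\sigma$. Here we have replaced the words in \eqref{rung} by their images in that group, and $w,b,g,w',b',g'$ all have length $O(D)$. Put $M=\lceil\ell/D\rceil$, and mark the points
$$y_i=w^{\lfloor iq/M\rfloor},\qquad y_i'=gw'^{\lfloor iq'/M\rfloor}\qquad(0\leq i\leq M)$$
on the two rungs.

The distance from $y_i$ to $y_i'$ in the vertex group is $O(D)$. In a copy of $P$, this is Lemma \ref{powers}(2). In $C_\sigma$, apply $\varphi$ to each coordinate and use Lemmas \ref{powers}(2) and \ref{undistorted}. In $L_\omega=P\times B$, it remains to consider the $B$-coordinate. Since $B$ has exponent $n$, every power of an element of norm $O(D)$ has norm $O(D)$. So both $y_i$ and $y_i'$ have $B$-coordinate of norm $O(D)$.

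By \eqref{rung}, consecutive marked points on a rung are joined along it by a path of length $O(\ell/M+D)=O(D)$. So geodesics of the vertex group from $y_i$ to $y_i'$ cut the loop into $M+2$ loops of length $O(D)$. By Lemma \ref{vertex}, its area is $O((M+2)D^2)=O(\ell D)$, as claimed.

\textbf{4.} By \eqref{sum}, the loops treated in Step 3 have total area $O(\ell^2)$. At most ten vertices of $T_0$ remain. Each of their loops has area $O(\ell^2)$ by Lemma \ref{vertex}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The group $G$ contains $B$ by Section 5.1, and it is finitely presented by Lemma \ref{vertex}. It contains $\Z^2\leq P$, so it is not hyperbolic, and $\ell^2\preccurlyeq\delta_G$.

For each $g\in G$, let $\hat g$ be the label of a taut track from $1$ to $g$ given by Lemma \ref{tracks}, with $\hat1$ empty. Let $f(\ell)$ be the largest area of $w\hat w^{-1}$ over all words $w$ of length at most $\ell$. A word of length at most $2\ell$ is a product $w_1w_2$ of words of length at most $\ell$. By Lemma \ref{triangle}, the word $\hat w_1\hat w_2\,\widehat{w_1w_2}^{\,-1}$ has area $O(\ell^2)$. Hence
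$$f(2\ell)\leq2f(\ell)+O(\ell^2).$$
As $f(1)$ is finite, this gives $f(2^j)=O(4^j)$. Thus $\delta_G(\ell)\leq f(\ell)=O(\ell^2)$. Finally, $B$ is infinite by Lemma \ref{Ivanov}(1). \qed

\section{Proof of Theorem \ref{distortion}}

Let $1\neq b\in B$. Clearly $|b|_G\leq|b|_B$. Since $\varphi$ is injective, $b\notin K_\omega$, so the geodesic of $T$ from $C$ to $bC$ is $C,L_\omega,bC$. Lemma \ref{tracks} therefore gives $b=g_0g_1g_2$, where $g_0,g_2\in K_\omega$ and $g_1\in L_\omega$ satisfy
$$|g_0|_C+|g_1|_{L_\omega}+|g_2|_C=O(|b|_G).$$
Rewriting $g_0$ and $g_2$ by means of $\psi_\omega$ shows that $|b|_{L_\omega}=O(|b|_G)$. Projecting $L_\omega$ onto $B$ gives $|b|_B=O(|b|_G)$. \qed

\section{Proof of Theorem \ref{CEP}}

Let $\rho:B\to B_1$ be an epimorphism. Define $G_1$ as in Section 5.1, but with $P\times B_1$ in place of $L_\omega$ and $(\varphi,\rho\pi)$ in place of $\psi_\omega$. This map is still injective, so $B_1$ embeds in $G_1$. The map $\mathrm{id}\times\rho$ on $L_\omega$ and the identity maps on the other vertex groups define an epimorphism $G\to G_1$ that restricts to $\rho$ on $B$. \qed

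\section{References}

[1] M. Bestvina, N. Brady, \textit{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

[2] B. H. Bowditch, \textit{A short proof that a subquadratic isoperimetric inequality implies a linear one}, Michigan Math. J. 42 (1995), 103--107.

[3] W. Dicks, I. J. Leary, \textit{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.

[4] E. Ghys, P. de la Harpe (eds.), \textit{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser (1990).

[5] E. R. Green, \textit{Graph products of groups}, Ph.D. thesis, University of Leeds (1990).

[6] R. I. Grigorchuk, S. V. Ivanov, \textit{On Dehn functions of infinite presentations of groups}, Geom. Funct. Anal. 18 (2009), 1841--1874.

[7] M. Gromov, \textit{Hyperbolic groups}, in: Essays in Group Theory, Springer (1987), 75--263.

[8] M. Gromov, \textit{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182 (1993).

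[9] S. Hermiller, J. Meier, \textit{Algorithms and geometry for graph products of groups}, J. Algebra 171 (1995), 230--257.

[10] G. Higman, \textit{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

[11] S. V. Ivanov, \textit{The free Burnside groups of sufficiently large exponents}, Internat. J. Algebra Comput. 4 (1994), 1--308.

[12] S. V. Ivanov, A. Yu. Ol'shanskii, \textit{On finite and locally finite subgroups of free Burnside groups of large even exponents}, J. Algebra 195 (1997), 241--284.

[13] R. C. Lyndon, P. E. Schupp, \textit{Combinatorial Group Theory}, Springer (1977).

[14] P. S. Novikov, S. I. Adian, \textit{Infinite periodic groups I--III}, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968).

[15] A. Yu. Ol'shanskii, \textit{Geometry of Defining Relations in Groups}, Kluwer (1991).

[16] A. Yu. Ol'shanskii, \textit{Hyperbolicity of groups with subquadratic isoperimetric inequality}, Internat. J. Algebra Comput. 1 (1991), 281--289.

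[17] A. Yu. Ol'shanskii, M. V. Sapir, \textit{Embeddings of relatively free groups into finitely presented groups}, arXiv:math/0005112 (2000).

[18] J.-P. Serre, \textit{Trees}, Springer (1980).

[19] V. L. Shirvanyan, \textit{Embedding the group $B(\infty,n)$ in the group $B(2,n)$}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 190--208.

[20] H. C. Tran, \textit{Geometric embedding properties of Bestvina--Brady subgroups}, arXiv:1606.00539 (2016).

[21] F. Wagner, \textit{Torsion subgroups of groups with quadratic Dehn function}, arXiv:2010.05381 (2020).

[22] F. Wagner, \textit{Quasi-isometric Higman embeddings and the Dehn function}, arXiv:2509.17841 (2025).

\end{document}
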